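\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Int}{\operatorname{int}}
\newenvironment{stat}[1]{\par\bigskip\noindent\textbf{#1.}\ \slshape}{\par\bigskip}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{#1.}\ }{\hfill$\square$\par\bigskip}

\begin{document}

\title{Fibre bundles over connected sums\\ and Suspension operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F\to E\to B$ be a smooth bundle of closed manifolds, and let $E_N$ be its pullback to $B\#N$. We show that if $E$ is a connected summand of every $E_N$, then the fibre is null-homotopic. We prove the converse, with a generalized suspension of $N$ as the other summand, under dimension bounds on the factors of $F$. Examples show that these bounds cannot be relaxed.

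For free torus actions the problem is solved completely. As an application we classify the $1$-connected manifolds that admit a free torus action of cohomogeneity five.
\end{abstract}

\section{Introduction and main results}

Write $\M_n$ for the class of closed, connected, smooth $n$-manifolds, orientable or not. The signs $\cong$ and $\simeq$ stand for diffeomorphism and homotopy equivalence. Throughout the paper
\[
F\to E\overset{p}{\to}B,\qquad F\in\M_k,\quad B\in\M_n,\quad k\geq1,\quad n\geq3,\quad m:=n+k, \tag{1.1}
\]
is a smooth fibre bundle. For $N\in\M_n$ let $E_N$ be the total space of its pullback along the collapse $B\#N\to B$. We ask when $E$ is a connected summand of $E_N$, and what the other summand is.

Duan \cite[Theorem B]{D} answered this for principal circle bundles with $E$ $1$-connected and $n\geq4$: the other summand is one of the two suspensions $\Sigma_0N$, $\Sigma_1N$. For oriented bases with $n\geq5$, Galaz-Garc\'{\i}a and Reiser \cite[Theorem A]{GR} showed that it suffices for the circle fibre to be null-homotopic. Huang and Theriault \cite[Lemma 3.1]{HT} treated spherical fibres that bound embedded discs, and Chenery and Theriault \cite{CT} gave a homotopy version for certain spherical fibrations. For a general fibre, Jeffrey and Selick \cite{JS} showed that the homology of $E_N$ splits, while the manifold need not.

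In this paper we allow arbitrary fibres and structure groups, and look for a condition that is both necessary and sufficient. Fix a disc $D^n\subset B$ and a trivialization $U:=p^{-1}(D^n)=F\times D^n$, and identify $F$ with $F\times0$. With $E':=E-\Int U$ and $N_0:=N-\Int D^n$ we have
\[
E_N=E'\cup_{F\times S^{n-1}}(F\times N_0). \tag{1.2}
\]
The bundle map $E_N\to E$ is denoted by $c$.

\bigskip
\noindent\textbf{Definition 1.1.} The \textsl{suspension of $N\in\M_n$ along an embedding} $\phi:F\times D^n\to S^m$ is the manifold
\[
\Sigma_\phi N:=(S^m-\Int\operatorname{Im}\phi)\cup_\phi(F\times N_0)\in\M_m .\tag*{$\square$}
\]

Let $\phi_0$ be the inclusion $S^1\times D^n\subset\partial(D^2\times D^n)$, and let $\phi_1$ be its twist by the generator of $\pi_1(SO(n))$. These two embeddings give Duan's operations $\Sigma_0$ and $\Sigma_1$.

A subset of a manifold is said to \textsl{lie in a disc} if it is contained in the interior of a smoothly embedded disc of codimension zero. Our main result is the following.

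\begin{stat}{Theorem A}
Consider these conditions on the bundle (1.1).

i) The fibre $F\subset E$ lies in a disc.

ii) There is an embedding $\phi$ with $E_N\cong E\#\Sigma_\phi N$ for all $N\in\M_n$.

iii) For the torus $N=T^n$ there is an $X\in\M_m$ with $E_N\simeq E\#X$.

iv) The inclusion $F\to E$ is null-homotopic.

\noindent For every bundle, i) $\Rightarrow$ ii) $\Rightarrow$ iii) $\Rightarrow$ iv). The four conditions are equivalent in each of the following cases.

(a) $F\simeq F_0\times F_1\times\cdots\times F_r$, $r\geq0$, where the $F_i$ are closed manifolds with
\[
2\dim F_0\leq n+k-2,\qquad 2\dim F_i\leq n-2\ \ (1\leq i\leq r). \tag{1.3}
\]

(b) $p$ is a principal bundle of a compact connected Lie group $G$, and $[G,G]$ is a direct product of compact groups of dimension $\leq n-2$.

(c) $E$ is $l$-connected and $k\leq n+l-2$.
\end{stat}

The implication i) $\Rightarrow$ ii) is the cutting and pasting of \cite[\S2]{D}, and case (c) of iv) $\Rightarrow$ i) is classical engulfing. The new points are the necessity iii) $\Rightarrow$ iv), and the cases (a) and (b), where $k$ is not bounded in terms of $n$.

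One would like the four conditions to be equivalent for all bundles. This is false.

\begin{stat}{Theorem B}
For $j=1,3,7$ there is a smooth bundle with fibre $S^j\times S^j$ over
\[
B=(\R P^{j+1}\times S^j)\#(\R P^{j+1}\times S^j)
\]
whose fibre is null-homotopic, and which has the following property. If $\pi_1(N)$ is nontrivial and has no element of order $2$, then $E_N\not\simeq E\#X$ for every $X\in\M_m$.
\end{stat}

Here $n=2j+1$ and $k=2j$. Taking first $F_0=F$, and then $F_0=F_1=S^j$, one sees that neither inequality in (1.3) can be weakened by one.

A null-homotopic fibre is a homotopy retract of $\Omega B$. If it is a product of spheres, these are therefore $H$-spaces, and have dimension $1$, $3$ or $7$ by \cite{A}. Theorems A and B now give

\begin{stat}{Corollary 1.2}
The conditions i)--iv) are equivalent for all smooth bundles with $n\geq16$ whose fibre is a product of spheres, and for all smooth bundles with $n\geq4$ whose fibre is a torus. The bounds $16$ and $4$ are optimal.\hfill$\square$
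\end{stat}

For free torus actions we can identify the summand, and decide the question for each individual $N$. Let $\widetilde M$ denote the universal cover of $M$, and $\Sigma_i^k$ the $k$-fold iterate of $\Sigma_i$.

\begin{stat}{Theorem C}
Let $T^k$ act smoothly and freely on $E\in\M_{n+k}$ with quotient $B$, where $n\geq3$, and let $N\in\M_n$.

i) If the orbit map $\pi_1(T^k)\to\pi_1(E)$ is trivial, then
\[
E_N\cong\begin{cases}E\#\Sigma_0^kN&\text{if }w_2(\widetilde B)\neq0;\\ E\#\Sigma_1^kN&\text{if }w_2(\widetilde B)=0.\end{cases} \tag{1.4}
\]
If moreover $w_2(\widetilde E)\neq0$, then $E_N$ is diffeomorphic to both manifolds.

ii) If the orbit map is nontrivial and $N$ is not a homotopy sphere, then $E_N\not\simeq E\#X$ for every $X\in\M_m$.
\end{stat}

Duan's theorem is part i) for $k=1$, $\pi_1(E)=0$ and $n\geq4$.

The $1$-connected manifolds with a free torus action of cohomogeneity four are classified in \cite[Theorem F]{GR}; they are connected sums of sphere bundles over spheres. In cohomogeneity five, where torsion appears, circle actions were studied in \cite{GL} and \cite[Theorem C]{D}. We treat tori of every rank. Put
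\[
Q_{k+1}:=\mathop{\#}_{1\leq i\leq k}\ i\binom{k+1}{i+1}\,(S^{i+2}\times S^{k+3-i}), \tag{1.5}
\]
where the coefficient is the number of copies. The index follows \cite[(1.9)]{D}.

\begin{stat}{Theorem D}
Let $k\geq1$. On diffeomorphism classes, the correspondence
\[
N\longmapsto Q_{k+1}\#\Sigma_0^kN
\]
is a bijection from the closed $1$-connected $5$-manifolds to the closed $1$-connected $(k+5)$-manifolds that admit a smooth free $T^k$-action.

Two manifolds of the latter kind are diffeomorphic if and only if there is an isomorphism of their second homology groups that preserves $w_2:H_2\to\Z_2$.
\end{stat}

Sections 2 and 3 prove the sufficiency and the necessity in Theorem A, respectively. Section 4 constructs the bundles of Theorem B. Theorems C and D are shown in Sections 5 and 6, and Section 7 records what remains open.

\section{Engulfing a null-homotopic fibre}

\begin{stat}{Lemma 2.1}
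Suppose that $U\subset\Int D$ for a disc $D\subset E$. Regard $D$ as a hemisphere of $S^m$, and let $\phi:U\to S^m$ be the inclusion. Then $E_N\cong E\#\Sigma_\phi N$, and $c$ corresponds, up to homotopy, to the collapse onto $E$.
\end{stat}

\begin{pf}{Proof}
By (1.2) the sphere $\partial D$ cuts $E_N$ into $E-\Int D$ and $(D-\Int U)\cup(F\times N_0)$. The second piece is $\Sigma_\phi N$ with an open disc removed. The map $c$ is the identity on the first piece and sends the second into $D$.
\end{pf}

An ambient isotopy shrinks $U$ into any neighbourhood of $F$. Hence Lemma 2.1 gives i) $\Rightarrow$ ii) of Theorem A, the connected sum being the one formed along $\partial D$. The implication ii) $\Rightarrow$ iii) is trivial.

We need two engulfing theorems. Let $P$ be a compact subpolyhedron of dimension $x\leq m-3$ in a PL $m$-manifold $M$ without boundary.

\begin{enumerate}
\item[(2.1)] (See \cite{HZ}.) If $M$ is $l$-connected, $2x\leq m+l-2$, and $P\to M$ is null-homotopic, then $P$ is contained in a PL ball.
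\item[(2.2)] (Stallings \cite{St}.) If $V\subset M$ is open and $(M,V)$ is $x$-connected, then $P\subset h(V)$ for a compactly supported PL homeomorphism $h$ of $M$.
\end{enumerate}

\noindent We apply them to smooth submanifolds by means of smooth triangulations. A compact set is contained in a PL $m$-ball if and only if it lies in a smooth disc, by the uniqueness of smooth triangulations and by \cite{H}.

Fix $y_0\in F$. Parallel transport gives a map $\Omega B\times F\to F$, $(\omega,y)\mapsto\omega\cdot y$, and $\partial\omega:=\omega\cdot y_0$ defines the fibre sequence $\Omega B\overset{\partial}{\to}F\to E$.

Call a map $\psi:F\to F$ \textsl{realizable} if there is a diffeomorphism $\Phi$ of $E$ with $\Phi(U)\subset\Int U$ such that $F\overset{\Phi}{\to}U\to F$ is homotopic to $\psi$. Composites of realizable maps are realizable. The next lemma produces such maps by general position in the base alone.

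\begin{stat}{Lemma 2.2}
Let $P$ be a closed manifold with $2\dim P\leq n-2$. For any maps $f:F\to P$ and $s:P\to\Omega B$, the map $y\mapsto s(f(y))\cdot y$ is realizable.
\end{stat}

\begin{pf}{Proof}
We may take $f$ smooth. Since $n\geq2\dim P+2$, the homotopy $(x,t)\mapsto s(x)(t)$ can be approximated by a smooth isotopy of embeddings $e_t:P\to B$. The images of $e_0$ and $e_1$ then lie in $\Int D^n$. Parallel transport along the tracks lifts $e_t$ to an isotopy of embeddings $\bar e_t:F\times P\to E$ with
\[
\bar e_0(y,x)=(y,e_0(x)),\qquad \bar e_1(y,x)=(\lambda(y,x),e_1(x)),
\]
where $\lambda$ is homotopic to $(y,x)\mapsto s(x)\cdot y$.

Restrict $\bar e_t$ to the graph of $f$. This is an isotopy of embeddings of $F$, and its initial embedding $y\mapsto(y,e_0f(y))$ is isotopic to the inclusion by scaling in $D^n$. By isotopy extension there is a diffeomorphism of $E$ that restricts to $y\mapsto\bar e_1(y,f(y))\in\Int U$ on $F$. It maps a thin tube about $F$ into $\Int U$. Precomposing it with a diffeomorphism that shrinks $U$ into this tube gives the required $\Phi$.
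\end{pf}

We shall iterate such a diffeomorphism. The device of engulfing in the union of a chain of homotopically small inclusions is familiar from McMillan's cellularity criterion \cite{Mc}.

\begin{pf}{Proof of Theorem A, iv) $\Rightarrow$ i)}
Case (c), and case (a) with $r=0$, follow from (2.1).

\smallskip
\textsl{Case (a), $r\geq1$.} Let $\iota_i:F_i\to F$ and $f_i:F\to F_i$ be the based maps that correspond to the inclusions and projections of the product. By iv) the map $\iota_i$ lifts through $\partial$. Reversing the loops, we obtain a based map $s_i:F_i\to\Omega B$ with $\partial_*s_{i*}=-\iota_{i*}$ on homotopy groups. (The group $\pi_1(F)$ is abelian, being a quotient of $\pi_2(B)$.)

For $i\geq1$ the map $\psi_i(y)=s_i(f_i(y))\cdot y$ is realizable by Lemma 2.2, and it induces $1-\iota_{i*}f_{i*}$ on $\pi_*(F)=\bigoplus_i\pi_*(F_i)$. Thus $\psi=\psi_r\cdots\psi_1$ is realized by a diffeomorphism $\Phi$, and $\psi_*$ is the projection onto $\pi_*(F_0)$.

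Consider the open subset of $E$ given by the increasing union
\[
M=\bigcup_{t\geq0}\Phi^{-t}(\Int U).
\]
It is homotopy equivalent to the mapping telescope of $\psi$. Hence $F_0\to F\subset M$ induces an isomorphism on all homotopy groups. As $2\dim F_0\leq m-2$, this map is homotopic to an embedding. The embedding is null-homotopic in $E$, so by (2.1) it has an open tubular neighbourhood $V\subset M$ that is contained in a PL ball $D\subset E$.

The inclusion $V\subset M$ is a homotopy equivalence, and $k\leq m-3$. By (2.2) we have $F\subset h(V)$, where $h$ extends by the identity to $E$. So $F$ is contained in the ball $h(D)$.

\smallskip
\textsl{Case (b).} Write $[G,G]=G_1\times\cdots\times G_r$. A maximal torus of $G$ meets $[G,G]$ in a subtorus, and a complementary subtorus $T'$ gives $G=[G,G]\rtimes T'$. Discarding one by one the circle factors of $T'$, and then the $G_i$, we obtain closed normal subgroups
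\[
G=H_0\supset H_1\supset\cdots\supset H_s=1 .
\]
Each $H_{i-1}/H_i$ is connected of dimension $\leq n-2$, and each projection $G\to G/H_i$ has a section.

By means of this section, the fibre inclusion of the bundle $E/H_i\to E/H_{i-1}$ factors through the orbit $G\to E$. So it is null-homotopic. The base has dimension $\geq n$, and the fibre lies in a disc by (2.1). The preimage of any disc of $E/H_{i-1}$ can be shrunk towards a fibre by an ambient isotopy, so it too lies in a disc. By induction on $i$ the preimage in $E/H_i$ of a point of $B$ lies in a disc. For $i=s$ this is i).
\end{pf}

\section{Necessity of the null-homotopy}

Put $\pi=\pi_1(E)$ and $\Gamma=\pi_1(N)$, and let $C\subset\pi$ be the image of $\pi_1(F)$. Since $n\geq3$, the van Kampen theorem applied to (1.2) shows that $C$ is a normal subgroup of $\pi_1(E_N)$, with
\[
\pi_1(E_N)=\pi*_C(C\times\Gamma),\qquad \pi_1(E_N)/C=\pi_1(B)*\Gamma. \tag{3.1}
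\]

In the rest of this section $N=T^n$ and $\Gamma=\Z^n$. Let $K^i$ be the $i$-skeleton of the standard cell structure of $T^n$, and $\widehat K^i$ its preimage in $\R^n$. Then $N_0$ deformation retracts onto $K^{n-1}$.

\begin{stat}{Lemma 3.1}
Suppose that $E$ is $1$-connected. Let $\Gamma$ act on $W=\bigvee_{\gamma\in\Gamma}E$ by permuting the summands, and let $Z=\operatorname{Map}(F,W)$, based at the constant map to the wedge point. Then every $\Gamma$-map $\widehat K^{n-1}\to Z$ is $\Gamma$-homotopic to one that sends $\widehat K^{n-2}$ to the base point.
\end{stat}

\begin{pf}{Proof}
Let $\epsilon_\gamma:W\to W$ collapse the summand with index $\gamma$. These are commuting idempotents, and $\delta\epsilon_\gamma\delta^{-1}=\epsilon_{\delta\gamma}$ for $\delta\in\Gamma$. By compactness, each element of $\pi_i(Z)$, $i\geq0$, is fixed by almost all $\epsilon_\gamma$ and is killed by a finite product of them.

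The component of $Z$ that receives $\widehat K^{n-1}$ is $\Gamma$-invariant. Being fixed by one $\epsilon_\gamma$, it is fixed by all of them. So it is the component of the base point.

As $W$ is $1$-connected and $F$ is a finite complex, the group $\pi_1(Z)$ is nilpotent \cite[Chapter II, \S2]{HMR}. Let $A$ be a quotient of consecutive terms of its lower central series, or a group $\pi_i(Z)$ with $i\geq2$. The idempotents split $A$ as $\bigoplus_SA_S$. Here $S$ runs over the nonempty finite subsets of $\Gamma$, and $\epsilon_\gamma$ acts on $A_S$ as $0$ for $\gamma\in S$ and as $1$ otherwise. The torsion free group $\Gamma$ permutes these subsets freely. Hence $A=\Z[\Gamma]\otimes A'$ for an abelian group $A'$, and
\[
H^i(\Gamma;A)=H^i_c(\R^n;A')=0,\qquad i<n. \tag{3.2}
\]

Now move the vertices equivariantly to the base point. Since $n-1\geq2$, the edges define a crossed homomorphism $\Gamma\to\pi_1(Z)$. It is principal, by (3.2) and induction along the lower central series. So the map can be made constant on $\widehat K^1$. For $2\leq i\leq n-2$ the obstruction to making it constant on $\widehat K^i$ lies in $H^i(K^{n-1};\pi_i(Z))=H^i(\Gamma;\pi_i(Z))=0$.
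\end{pf}

\begin{pf}{Proof of Theorem A, iii) $\Rightarrow$ iv)}
The composite
\[
h:E_N\simeq E\#X\to E\vee X
\]
is $(m-1)$-connected. It identifies $\pi_1(E_N)$ with $\pi*\Lambda$, where $\Lambda=\pi_1(X)$. By (3.1) the first Betti number of $X$ is $n$, so $\Lambda\neq1$. Let $\tilde h:\widetilde{E_N}\to Y$ be the lift to the universal covers. The space $Y$ is a tree of copies of $\widetilde E$ and $\widetilde X$, joined at points.

\smallskip
\textsl{Case 1: $\pi\neq1$.} By the Kurosh subgroup theorem, $\Gamma=\Z^n$ lies in a conjugate of $\pi$ or of $\Lambda$. So does its centralizer, which contains $C$. A factor of a nontrivial free product contains no nontrivial normal subgroup of the product, so $C=1$. Thus $\widetilde{E_N}$ is an $F$-bundle over a connected base, and the deck transformations permute its fibres.

Choose a connected union $Y_0$ of finitely many pieces of $Y$ with $\tilde h(F)\subset Y_0$. Choose $\gamma\in\pi*\Lambda$ with $\gamma Y_0\cap Y_0=\emptyset$; a high power of $ab$ will do, where $1\neq a\in\pi$ and $1\neq b\in\Lambda$. Collapsing the branches attached to $Y_0$ gives a retraction $\rho:Y\to Y_0$ that is constant on $\gamma Y_0$. The fibre $F$ can be deformed into the fibre $\gamma F$. Therefore $\tilde h|F=\rho\tilde h|F$ is null-homotopic. Since $k<m-1$, so is $F\to E_N$. Composing with $c$ gives iv).

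\smallskip
\textsl{Case 2: $\pi=1$.} Now $\Lambda=\Gamma$. The manifolds $E$, $F$ and $E_N$ are orientable, and the composite $q:E_N\to E\vee X\to E$ has degree $\pm1$. Collapsing $\widetilde X\subset Y$ turns $\tilde h$ into a $\Gamma$-map $\widetilde{E_N}\to W$. Its composite with the folding map $W\to E$ descends to $q$. Its restriction to $F\times\widetilde{N_0}$ is adjoint to a $\Gamma$-map $\widehat K^{n-1}\simeq\widetilde{N_0}\to Z$.

Apply Lemma 3.1 and fold. After a homotopy of $q$ we obtain a factorization
\[
q|F\times N_0:\ F\times N_0\overset{1\times\sigma}{\longrightarrow}F\times R\overset{\beta}{\longrightarrow}E,\qquad R=K^{n-1}/K^{n-2},
\]
where $\beta$ is constant on $F\times *$. The space $R$ is a wedge of $(n-1)$-spheres, and $\sigma|\partial N_0$ is null-homologous. By the Hurewicz theorem we may assume that $\sigma(\partial N_0)=*$. Then $q$ is constant on $\partial E'$, so $q|E'$ extends to a map $\theta:E\to E$ that is constant on $U$.

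Since $\dim(F\times R)=m-1$, the piece $F\times N_0$ contributes nothing to the degree of $q$. Hence $\deg\theta=\pm1$. It follows that $\theta$ is surjective, and so bijective, on homology. Thus $\theta$ is a homotopy equivalence. As it is constant on $F$, we get iv).
\end{pf}

\section{Null-homotopic fibres without splitting}

In this section the coefficients are $\Z_2$. We use the quadratic function of a free involution, as in Browder--Livesay \cite{BL}. The invariant $\mu$ below is a homological counterpart of the self-intersection count behind the Freedman--Quinn invariant \cite{ST}.

Let $g$ be a free involution on a $2d$-manifold $Y$ without boundary, and let $z\in H_d(Y)$. Represent the Poincar\'e dual $u\in H^d_c(Y)$ of $z$ by a compactly supported map $f:Y\to K(\Z_2,d)$. The equivariant map $y\mapsto f(y)\wedge f(gy)$ pulls Steenrod's external square of the fundamental class back to the \textsl{Evens norm} $\mathcal N(u)\in H_c^{2d}(Y/g)$, see \cite{Ev}. Put $\nu_g(z)=\langle\mathcal N(u),[Y/g]\rangle$. The addition formula $\mathcal N(u+u')=\mathcal N(u)+\mathcal N(u')+\operatorname{tr}(u\cup g^*u')$ reads
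\[
\nu_g(z+z')=\nu_g(z)+\nu_g(z')+z\cdot gz'. \tag{4.1}
\]
If $z$ is carried by a compact set $L$, we may take $f$ supported near $L$. So $\nu_g(z)$ can be computed in any invariant neighbourhood of $L$. Since $\mathcal N(u)$ lifts to $u\cup g^*u$ on the double cover, we also have:

\begin{enumerate}
\item[(4.2)] If $L\cap gL\subset A\cup gA$, where $A$ is compact and $A\cap gA=\emptyset$, then $\nu_g(z)$ is the local intersection number of $z$ and $gz$ along $A$.
\end{enumerate}

For $M\in\M_{2k+1}$ let $\mathcal I$ be the set of elements of order $2$ in $\pi_1(M)$, and let $\Z_2[\mathcal I]$ be the vector space with basis $\mathcal I$. Taking $Y=\widetilde M\times\R$ we define
\[
\mu_M:H_{k+1}(\widetilde M)\to\Z_2[\mathcal I],\quad \mu_M(z)=\sum_{g\in\mathcal I}\nu_g(z)\,g,\qquad \kappa(M):=\dim\operatorname{coker}\mu_M .
\]
The sum is finite by (4.2). All intersection numbers in $\widetilde M\times\R$ vanish, so $\mu_M$ is linear by (4.1). A homotopy equivalence of closed manifolds lifts to an equivariant proper homotopy equivalence. By the naturality of $\mathcal N$, the number $\kappa(M)$ is therefore a homotopy invariant.

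\begin{stat}{Lemma 4.1}
Let $M,X\in\M_{2k+1}$ with $k\geq2$. If $\kappa(M)\neq0$ and $\pi_1(X)\neq1$, then $\kappa(M\#X)=\infty$.
\end{stat}

\begin{pf}{Proof}
The universal cover of $M\#X$ is a tree of punctured copies of $\widetilde M$ and $\widetilde X$, glued along $2k$-spheres. Both fundamental groups are nontrivial, so there are infinitely many copies of $\widetilde M$. The group $H_{k+1}$ of the cover is the direct sum of those of the pieces, and every element of order $2$ stabilizes exactly one piece. A cycle in the interior of a piece misses its translates by all elements outside the stabilizer. Hence $\mu_{M\#X}$ is a direct sum of copies of $\mu_M$ and $\mu_X$, one for each piece.
\end{pf}

We now construct the bundles. Let $j\in\{1,3,7\}$, $F=S^j\times S^j$ and $k=2j$. With $h:S^{2j+1}\to S^{j+1}$ the Hopf fibration, set
\[
V=\{(u,v)\in S^{2j+1}\times S^{2j+1}\mid h(v)=-h(u)\},\qquad \varpi(u,v)=h(u).
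\]
Then $\varpi:V\to S^{j+1}$ is an $F$-bundle, and $\tau(u,v)=(v,u)$ covers the antipodal map. In suitable coordinates on $F$, the boundary map of $\varpi$ sends the generator of $\pi_{j+1}(S^{j+1})$ to $(1,1)\in\pi_j(F)=\Z^2$.

Take two copies of the bundle $(V/\tau)\times S^j\to\R P^{j+1}\times S^j$. Remove a tube $F\times\Int D^n$ from each, and glue the boundaries by the diffeomorphism $(x,y)\mapsto(x,xy)$ of $F$. The product is that of the complex numbers, quaternions or octonions. This defines the bundle $E\to B$ of Theorem B, with $\dim E=2k+1$.

The image of $\pi_{j+1}(B)\to\pi_j(F)$ contains the basis $(1,1),(1,2)$. Choose corresponding maps $s_1,s_2:S^j\to\Omega B$. The self-map $(x,y)\mapsto\partial(s_1(x)s_2(y))$ of $F$ is bijective on $\pi_j$, hence is a homotopy equivalence. It factors through $\partial$, so $F\to E$ is null-homotopic.

\begin{stat}{Lemma 4.2}
If $\pi_1(N)$ has no element of order $2$, then $\kappa(E_N)\leq1$. Moreover, $\kappa(E)=1$.
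\end{stat}

\begin{pf}{Proof}
\textsl{Step 1: two chains in $V$.} Let $\Delta\subset S^{2j+1}$ be the standard $(j+1)$-disc bounded by a Hopf fibre $h^{-1}(x_0)$; its interior maps diffeomorphically onto $S^{j+1}-\{x_0\}$. Let $J$ be a half great circle from $x_0$ to $-x_0$. Define the $(k+1)$-chains
\[
\xi=\{(u,v)\in V\mid u\in\Delta\},\qquad \eta=\xi+\varpi^{-1}(J)+\tau\xi .
\]
The boundary of $\xi$ is the fibre $\varpi^{-1}(x_0)$, and $\eta$ is a cycle. Choose $x_1\notin J\cup(-J)$. Near the fibre over $x_1$, the chains $\xi$ and $\tau\xi$ are the products of a disc in the base with $a=*\times S^j$ and $b=S^j\times *$, respectively.

Let $\ell:\R^{j+2}\to\R^{j+1}$ be a linear surjection with $\ell(x_1)=0$. Embed $V$ in $V\times\R^{j+1}$ as the graph of $\ell\varpi$. The involution $\tau\times1$ carries it to the graph of $-\ell\varpi$. The two graphs meet transversally, exactly in the fibres over $\pm x_1$. Along the fibre over $x_1$, the local intersection numbers of $\xi$ and of $\eta$ with their images under $\tau\times1$ are therefore
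\[
a\cdot b=1\qquad\text{and}\qquad(a+b)\cdot(a+b)=0. \tag{4.3}
\]

\textsl{Step 2: the upper bound.} By (3.1), $\pi_1(E_N)=\pi_1(B)*\pi_1(N)$, and $\widetilde{E_N}$ is an $F$-bundle over the universal cover $\widehat B$ of $B\#N$. The manifold $(B\#N)\times\R$ contains disjoint open copies $O_1,O_2$ of $\R P^{j+1}\times\R^{j+1}$, one from each summand of $B$. The set $\mathcal I$ consists of the two corresponding conjugacy classes $\mathcal I_1,\mathcal I_2$.

For $g\in\mathcal I_i$ choose a component of the preimage of $O_i$ in $\widehat B\times\R$ whose stabilizer is $\{1,g\}$. Above it lies a copy of $V\times\R^{j+1}$ on which $g$ acts as $\tau\times1$. Step 1 gives chains $\xi_g,\eta_g$ in this copy. They lie over a sphere $S_g\subset\widehat B\times\R$, the graph of $\ell$.

Let $g\in\mathcal I_1$ and $g'\in\mathcal I_2$. Join the two points below the boundaries of $\xi_g$ and $\xi_{g'}$ by an arc in $\widehat B\times\R$. By general position the arc misses its own translates, and meets the translates of $S_g\cup S_{g'}$ only at its end points. Adding the part of the bundle over the arc to $\xi_g+\xi_{g'}$ gives a cycle $z_{g,g'}$. It meets a nontrivial translate only over $S_g\cap gS_g$ or $S_{g'}\cap g'S_{g'}$. From (4.2) and (4.3) we get
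\[
\mu(z_{g,g'})=g+g',\qquad \mu(\eta_g)=0\quad(\text{the latter for all }g\in\mathcal I). \tag{4.4}
\]
The elements $g+g'$ span the kernel of the augmentation $\Z_2[\mathcal I]\to\Z_2$. So $\kappa(E_N)\leq1$.

\textsl{Step 3: the lower bound.} Take $N=S^n$, so that $E_N=E$. The manifold $\widehat B$ is $1$-connected and noncompact, whence $H_1(\widehat B)=H_{2j+1}(\widehat B)=0$. The Serre spectral sequence gives
\[
H_{2j+1}(\widetilde E)=\ker\bigl[d^{j+1}:H_{j+1}(\widehat B)\otimes H_j(F)\to H_{2j}(F)=\Z_2\bigr].
\]
By the Mayer--Vietoris sequence, $H_{j+1}(\widehat B)$ is spanned by the spheres $S_g$, together with, for $j=1$ only, the lifts of the connecting sphere of $B$. Over such a lift the bundle is trivial. So the corresponding classes are represented by cycles disjoint from all their translates, and $\mu$ vanishes on them.

Write $a_g,b_g$ for the basis $a,b$ of $H_j(F)$ over $S_g$. The chain $\xi_g$ shows that $d^{j+1}([S_g]\otimes a_g)=1$. The cycle $\eta_g$ represents $[S_g]\otimes(a_g+b_g)$, and $z_{g,g'}$ represents $[S_g]\otimes a_g+[S_{g'}]\otimes a_{g'}$. Hence the kernel is spanned by the $\eta_g$, the $z_{g,g'}$, and the classes over the connecting spheres. By (4.4) the image of $\mu_E$ is exactly the kernel of the augmentation.
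\end{pf}

\begin{pf}{Proof of Theorem B}
Suppose that $E_N\simeq E\#X$. Then $\pi_1(E)*\pi_1(N)$ is isomorphic to $\pi_1(E)*\pi_1(X)$, so $\pi_1(X)\neq1$ by Grushko's theorem. Lemmas 4.1 and 4.2 give $\kappa(E\#X)=\infty$ and $\kappa(E_N)\leq1$, a contradiction.
\end{pf}

\section{Free torus actions}

Reflection in $S^1$ induces a self-diffeomorphism of $\Sigma_iN$, which reverses the orientation when there is one. So connected sums with $\Sigma_iN$ are unambiguous. We recall \cite[Theorem A]{D}, whose proof does not use an orientation of $N$:

\begin{enumerate}
\item[(5.1)] If a loop of diffeomorphisms of $N$, based at the identity, fixes a point, and its derivative there is nontrivial in $\pi_1(GL(n))$, then $\Sigma_0N\cong\Sigma_1N$.
\end{enumerate}

\noindent Rotating $D^2$ gives such a loop on $\Sigma_0N=\partial(D^2\times N_0)$. Thus
\[
\Sigma_1\Sigma_0N\cong\Sigma_0\Sigma_0N. \tag{5.2}
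\]
The next lemma is the framing computation of \cite{GL,D,GR}, in a form valid for all $n\geq3$.

\begin{stat}{Lemma 5.1}
Let $p$ be a principal circle bundle, and let $a\in\pi_2(B)$ have Euler number $1$. Then the hypothesis of Lemma 2.1 holds with $\phi=\phi_0$ if $w_2(B)[a]=1$, and with $\phi=\phi_1$ if $w_2(B)[a]=0$.
\end{stat}

\begin{pf}{Proof}
Up to sign, $a$ lifts to a singular $2$-disc in $E$ bounded by the fibre. View it as a homotopy from the fibre to a circle embedded in a disc $D\subset E$, followed by a null-homotopy in $D$. Since $m\geq4$, the homotopy can be perturbed to an isotopy, and extended to an ambient isotopy $\Phi_t$. After shrinking $U$ we obtain $\phi=\Phi_1|U:S^1\times D^n\to\Int D$, so that $U$ lies in the disc $\Phi_1^{-1}(D)$.

Circles in $\R^m$ are unknotted. So for suitably oriented coordinates on $D$, the embedding $\phi$ is isotopic to $\phi_0$ or $\phi_1$. The derivative along the core circle is a loop in $GL(m)$, essential for $\phi_0$ and inessential for $\phi_1$.

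The derivatives of the $\Phi_t$ extend the product framing of $TE$ along the fibre over the track of the isotopy. Hence $\phi$ is isotopic to $\phi_1$ exactly when this framing extends over the whole singular disc. Since $TE=p^*(TB\oplus\R)$, the obstruction to this is $w_2(B)[a]$.
\end{pf}

\begin{pf}{Proof of Theorem C}
i) Put $E^{(l)}=E/T^{k-l}$, so that $E^{(0)}=B$ and $E^{(k)}=E$. Each $E^{(l)}\to E^{(l-1)}$ is a principal circle bundle with null-homotopic fibre, so it has a spherical class of Euler number $1$.

Suppose that $(E^{(l-1)})_N\cong E^{(l-1)}\#N'$, with the bundle map homotopic to the collapse. Then $(E^{(l)})_N$ is the pullback of the circle bundle $E^{(l)}$ to $E^{(l-1)}\#N'$. By Lemmas 5.1 and 2.1 it is $E^{(l)}\#\Sigma_{i_l}N'$, and the bundle map is again homotopic to the collapse. By induction
\[
E_N\cong E\#\Sigma_{i_k}\cdots\Sigma_{i_1}N .
\]
The groups $\pi_2(E^{(l)})$ form a decreasing chain of subgroups of $\pi_2(B)$, on which $w_2$ is the restriction of $w_2(B)$.

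If $w_2(\widetilde B)=0$, all $i_l$ equal $1$. If $w_2(\widetilde B)\neq0$ we can take $i_1=0$, because the classes of Euler number $1$ generate $\pi_2(B)$; then (5.2) gives (1.4). If $w_2(\widetilde E)\neq0$, at each stage we may add to $a$ a class of $\pi_2(E)$ with $w_2=1$. So the $i_l$ can be chosen freely.

\smallskip
ii) Suppose that $E_N\simeq E\#X$. In the notation of (3.1), the nontrivial group $C$ consists of orbits of circle subgroups. So it is central in $\pi_1(E_N)$, and it acts on $\widetilde{E_N}$ by maps homotopic to the identity. A nontrivial free product has trivial centre, hence $X$ is $1$-connected. For $2\leq i\leq m-2$ the module $H_i(\widetilde{E_N};\Z)$ then contains $\Z[\pi_1(E_N)]\otimes H_i(X;\Z)$. Since $C$ acts trivially on it, $H_i(X;\Z)=0$. Thus $X$ is a homotopy sphere, and $E_N\simeq E$.

We claim that $\Gamma=1$. If $\pi_1(B)=1$, then $C\times\Gamma$ is isomorphic to the finitely generated abelian group $C$, and the claim follows. If $\pi_1(B)$ and $\Gamma$ were both nontrivial, then $\pi_1(E_N)$ modulo its centre would be $\pi_1(B)*\Gamma$, while $\pi$ modulo its centre is a quotient of $\pi_1(B)$. This contradicts Grushko's theorem.

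Finally take coefficients in any field (compare \cite[Theorem 3.3]{JS}). The map $c_*:H_*(E_N,E')\to H_*(E,E')$ is onto, with kernel $H_*(T^k)\otimes\bigoplus_{0<i<n}H_i(N)$. So the boundary maps of the two pairs have the same image, and
\[
\dim H_*(E_N)=\dim H_*(E)+2^k\sum_{0<i<n}\dim H_i(N).
\]
The last sum must vanish. Hence $N$ is a homotopy sphere.
\end{pf}

\section{Torus bundles over the 1-connected 5-manifolds}

We use the following results of Smale and Barden \cite{S,B} on closed $1$-connected $5$-manifolds.

\begin{enumerate}
\item[(6.1)] They are classified by the pair $(H_2,w_2)$. Every isomorphism of the groups $H_2$ that preserves $w_2$ and the linking form is induced by a diffeomorphism.
\item[(6.2)] Each is a connected sum of $S^3$-bundles over $S^2$ and a rational homology sphere. Those with $w_2=0$ are connected sums of copies of $S^2\times S^3$ and of the spin manifolds $M_q$, $q\geq2$, with $H_2(M_q)=\Z_q\oplus\Z_q$.
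\end{enumerate}

\noindent The circle action in the next proof is a Seifert fibration of the kind studied by Koll\'ar \cite{K}. What matters here is its effect on frames.

\begin{stat}{Lemma 6.1}
If $N\in\M_5$ is $1$-connected and spin, then $\Sigma_0N\cong\Sigma_1N$.
\end{stat}

\begin{pf}{Proof}
The operations $\Sigma_i$ preserve connected sums of $1$-connected $5$-manifolds, and they agree on $S^5$ and $S^2\times S^3$ \cite[Propositions 4.1 and 3.2]{D}. So we may assume that $N=M_q$.

Let $A$ be the intersection of $\{x^2+y^2+z^q=1\}\subset\mathbb C^3$ with a large ball. Let the generator $\zeta=e^{2\pi i/q}$ of $\Z_q$ act by multiplication on $z$. This Milnor fibre is $1$-connected and parallelizable, and $H_2(A)$ is the augmentation ideal of $\Z[\Z_q]$ \cite[\S9]{Mi}. Its double $Y$ is $1$-connected and spin. The retraction $Y\to A$ gives an equivariant splitting $H_2(Y)=H_2(A)\oplus H^2(A)$. Hence
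\[
H_2(Y)/(\zeta-1)=\Z_q\oplus\Z_q .
\]
Let $Y_0$ be the complement of an invariant open disc about the fixed point $(1,0,0)$. The tangent representation there is $\zeta(y,z)=(y,\zeta z)$.

Let $S^1$ act on $S^5\subset\mathbb C^3$ with weights $(q,q,1)$. The orbit of $(1,0,0)$ has isotropy group $\Z_q$, and its slice representation is the one just found. The complement $P\cong D^2\times S^3$ of an open invariant tube about this orbit is invariant. So the circle acts on
\[
N'=P\cup(S^1\times_{\Z_q}Y_0).
\]
The second piece is the mapping torus of $\zeta$. By the van Kampen theorem $N'$ is $1$-connected. By the Mayer--Vietoris and Wang sequences $H_2(N')=\Z_q\oplus\Z_q$, and this group is carried by $Y_0$. So $N'$ is spin, and $N'\cong M_q$.

The oriented frame bundles of $P$, $S^5$ and $N'$ all have fundamental group $\Z_2$, generated by a loop in a fibre. The orbit of a frame of $P$ is essential in the frame bundle $SO(6)$ of $S^5$, because $q+q+1$ is odd. So it is essential in the frame bundle of $N'$. As $N'$ is $1$-connected, the loop of diffeomorphisms given by the action deforms to one that fixes a point. The derivative of the deformed loop is essential, and (5.1) applies.
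\end{pf}

A $1$-connected manifold with $H_2=\Z^k$ carries a principal $T^k$-bundle with $2$-connected total space, unique up to an automorphism of $T^k$. Call this total space its \textsl{$2$-connected cover}.

\begin{stat}{Lemma 6.2}
The $2$-connected cover of any $1$-connected $B\in\M_5$ with $H_2(B)=\Z^k$ is $Q_{k+1}$.
\end{stat}

\begin{pf}{Proof}
By (6.1), $B=S\#N$, where $S$ is one of the two $S^3$-bundles over $S^2$ and $N=\#_{k-1}(S^2\times S^3)$. For $S=S^2\times S^3$ the assertion is \cite[Lemma 6.4]{D}. For either $S$, the circle bundle over $B$ whose Euler class generates $H^2(S)$ has total space $(S^3\times S^3)\#\Sigma_0N$, by Theorem C and Lemma 6.1. This manifold has the same $2$-connected cover as $B$. So the cover does not depend on $S$.
\end{pf}

\begin{pf}{Proof of Theorem D}
Let $T^k$ act freely on a $1$-connected $M\in\M_{k+5}$. The quotient $B$ is $1$-connected, and the Euler class $e$ fits into the exact sequence
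\[
0\to H_2(M)\to H_2(B)\overset{e}{\to}\Z^k\to0,\qquad w_2(M)=w_2(B)|H_2(M). \tag{6.3}
\]
Choose a complement $L$ of $H_2(M)$ in $H_2(B)$. If $w_2(M)\neq0$, choose it so that $w_2(B)|L\neq0$.

Let $R$ be a rational homology sphere summand of $B$ as in (6.2). Adding $S^3$-bundles over $S^2$ to $R$, we obtain a manifold $N$ that realizes $(H_2(M),w_2)$. Let $B_1$ be a connected sum of such bundles that realizes $(L,w_2)$. The resulting isomorphism $H_2(B_1\#N)\to H_2(B)$ preserves $w_2$ and is the identity on the torsion subgroup $H_2(R)$. By (6.1) it is induced by a diffeomorphism.

Since $e$ vanishes on $H_2(N)$, the bundle $M\to B_1\#N$ is pulled back from the $2$-connected cover of $B_1$. Theorem C and Lemma 6.2 give
\[
M\cong Q_{k+1}\#\Sigma_i^kN ,
\]
where $i=0$ unless $B_1$ is spin. In that case $N$ is spin by the choice of $L$, and $\Sigma_1^kN\cong\Sigma_0^kN$ by Lemma 6.1 and (5.2).

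Conversely, given a $1$-connected $N\in\M_5$, take a non-spin $B_1$ with $H_2(B_1)=\Z^k$ and pull its $2$-connected cover back to $B_1\#N$. This gives a free $T^k$-action on the $1$-connected manifold $Q_{k+1}\#\Sigma_0^kN$. By (6.3) its pair $(H_2,w_2)$ is that of $N$, and this pair determines $N$ by (6.1). Both assertions follow.
\end{pf}

\section{Remarks}

\textbf{7.1.} In Definition 1.1 and Lemma 2.1 one may replace $F\times N_0$ by the restriction to $N_0$ of any $F$-bundle over $N$. So under condition i) the manifold $E$ is a connected summand of all its fibre sums. For circle bundles the other summand is a twisted suspension in the sense of \cite{GR}, and Lemma 5.1 extends \cite[Theorem A]{GR} to bases of dimension $3$ and $4$.

\medskip
\textbf{7.2.} The bundles of Theorem B are not principal, and their bases are not orientable. We do not know whether iv) implies ii) for every principal bundle of a compact connected Lie group. A typical case left open by Theorem A is a simple group of dimension $>n-2$. Nor do we know whether there is a bundle as in Theorem B with orientable base, or with $1$-connected total space.

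\end{document}
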